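\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Twisted rarefied integrals and S-duality]
{Twisted rarefied elliptic integrals\\ and S-duality of the lens space index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transformation formula is proved for rarefied elliptic hypergeometric
sum-integrals on the root system $A_{N-1}$ twisted by a root of unity of order
$d$. It divides both $N$ and the order $r$ of the lens space by $d$, and for
$d=N$ it gives a new exactly computable integral. As a consequence, the lens
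space index of $\mathcal N=4$ Yang--Mills theory with the gauge algebra $su(N)$
is shown to be invariant under S-duality for all $N$ and $r$, all global forms of
the gauge group and all discrete theta angles, as predicted by Razamat and
Willett. The same is proved for circular $\mathcal N=2$ quivers. The main tool is
a Baxter equation for the rarefied Ruijsenaars operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Identities for elliptic hypergeometric integrals are among the few consequences
of four dimensional dualities that admit mathematical proofs. The first of them
was the elliptic beta integral of Spiridonov \cite{S01}, which Rains extended to
transformations of multiple integrals on root systems \cite{Rains}. Dolan and
Osborn \cite{DO} recognized these formulae as equalities of superconformal
indices of Seiberg dual theories on $S^1\times S^3$.

Such an index depends on the gauge group only through its Lie algebra. It
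therefore says nothing about the basic example of S-duality, which relates the
$\mathcal N=4$ Yang--Mills theories with the groups $SU(N)$ and $SU(N)/\Z_N$.
According to Aharony, Seiberg and Tachikawa \cite{AST}, the theories with the
algebra $su(N)$ are labelled by a divisor $k$ of $N$ and a discrete theta angle
$\ell\in\Z_k$. They are denoted $(SU(N)/\Z_k)_\ell$, and the duality group
$SL(2,\Z)$ permutes them.

These theories can be told apart after replacing $S^3$ by the lens space
$S^3/\Z_r$. The corresponding index was introduced by Benini, Nishioka and
Yamazaki \cite{BNY}. Razamat and Willett \cite{RW} defined it for non-simply
connected groups and tested in examples the prediction that it is constant on
duality orbits. Amariti and Marcassoli \cite{AM} extended the tests to
$\mathcal N=2$ models. The predicted identities are unusual, since they equate
sums of integrals of different dimensions. For $\ell=0$ their leading term
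compares the numbers of conjugacy classes of homomorphisms from $\Z_r$ to two
Langlands dual groups, and this equality is known, see \cite{KT}. To our
knowledge, the identities for the full index have remained unproved.

Lens space indices are finite sums of integrals. The first evaluation of such a
sum-integral is due to Kels \cite{Kels}. Their general theory was started in
\cite{S}, where they were called rarefied elliptic hypergeometric functions, and
the transformations related to Seiberg duality are treated in \cite{KY,KY2}. We
use two ideas of \cite{S}. First, a sum-integral has several sectors, labelled
for the root system $A_{N-1}$ by the sum $\epsilon$ of the discrete variables.
Second, when the continuous and discrete variables are shifted together, the
discrete ones can be absorbed into the arguments of theta functions. Difference
equations for rarefied kernels then follow from ordinary theta function
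identities with the nome $p^r$.

In this work we prove the prediction of Razamat and Willett for all $N$, $r$, $k$
and $\ell$, together with its version for circular quivers (Theorem
\ref{thm:S}). We derive it from a formula for the finite Fourier transform of a
sum-integral in $\epsilon$ (Theorem \ref{thm:main}). This transform is the trace
of a product of $Q$-operators and an operator $C$ of finite order $d$. The
operator $C$ permutes the joint eigenfunctions of the $Q$-operators, so only the
fixed eigenfunctions contribute. Absorption of the discrete variables gives a
Baxter equation for the eigenvalues. For a fixed eigenfunction it becomes the
Baxter equation with $N/d$ and $r/d$ in place of $N$ and $r$. The proof is
finished by showing that the Baxter equation has no superfluous solutions.

Several ingredients come from earlier work. Matrix versions of the Ruijsenaars
operators \cite{Ru} were attached to the lens index by Razamat and Yamazaki
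\cite{RY}. For $r=1$, eigenfunctions in the form of power series in $p$ were
constructed in \cite{LNS}, and Rains and Rosengren \cite{RR} used them to
diagonalize the $Q$-operators. We follow their scheme for that step. The use of
the Frobenius determinant for kernel identities is due to Kajihara and Noumi
\cite{KN}. Our Baxter equation is a relative of the Wronski relation of Noumi and
Sano \cite{NS} and of the quantum spectral curve of \cite{GN}. We count its
solutions as one does in multiparameter eigenvalue problems \cite{At}. Finally,
the correspondence between fixed eigenfunctions and eigenfunctions of lower rank
resembles the fixed point resolution of \cite{FSS}.

\section{The rarefied elliptic gamma function}

Let $|p|,|q|<1$, $(z;p)_\infty=\prod_{j\geq0}(1-zp^j)$ and
$\theta(z;p)=(z;p)_\infty(p/z;p)_\infty$. Recall that
\begin{equation}\label{theta}
\theta(pz;p)=-z^{-1}\theta(z;p),\qquad
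(p;p)_\infty\theta(z;p)=\sum_{n\in\Z}(-z)^np^{n(n-1)/2}.
\end{equation}
Fix $r\geq1$. We combine a continuous and a discrete variable into an element
$x=(z,m)$ of the group $X=\C^*\times\Z_r$, written multiplicatively. A number
$z\in\C^*$ is identified with $(z,0)$. Put $\bp=(p,-1)$ and $\bq=(q,1)$, and set
$[x]=z$ if $m=0$ and $[x]=0$ otherwise. Define
$$
G(x)=\prod_{i,j\geq0}\frac{1-[x^{-1}\bp^{i+1}\bq^{j+1}]}{1-[x\bp^i\bq^j]},
\qquad \kappa=(p^r;p^r)_\infty(q^r;q^r)_\infty .
$$
For $r=1$ this is the elliptic gamma function $\Gamma(z;p,q)$. For $0\leq m<r$ it
equals $\Gamma(zp^m;p^r,pq)\Gamma(zq^{r-m};q^r,pq)$, which is the function
$\gamma^{(r)}(z,m;p,q)$ of \cite{S}. The definition gives
\begin{equation}\label{G}
G(x)G(pq/x)=1,\quad G(\bq x)=\theta(zp^m;p^r)G(x),\quad
\lim_{z\to1}(1-z)G(z)=\kappa^{-1},
\end{equation}
where $0\leq m<r$ in the second relation.

Let $0<|\tau|<1$ and $t=\tau^{2r}$. Our kernels are built from
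$$
R(x)=\tau^{m(r-m)}\frac{G(x)}{G(tx)}\quad(0\leq m<r),\qquad
A(x)=\tau^{2m}\frac{\theta(tzp^m;p^r)}{\theta(zp^m;p^r)} .
$$
By \eqref{theta}, any integer representative of $m$ may be used in $A$. From
\eqref{G} we get
\begin{equation}\label{Rshift}
R(\bq x)=\tau^{r-1}R(x)/A(x).
\end{equation}
In the annulus $|pq/t|<|z|<1$ the function $R$ is holomorphic, and it is a power
series in $z$ and $p/z$. Each Taylor coefficient of $R^{\pm1}$ in $p$ is a Laurent
polynomial in $z$ times
$\big((tzq^{j};q^r)_\infty/(zq^{j};q^r)_\infty\big)^{\pm1}$, where $0\leq j<r$ and
$j\equiv-m$. Hence the only possible singularity of the coefficients of $R$ in
$0<|z|<|q|^{-1}$ is a simple pole at $x=1$. The coefficients of $1/R$ are
holomorphic in $0<|z|<|t|^{-1}$ and vanish at $x=1$.

For a divisor $d$ of $r$ we introduce the \emph{reduced parameters}
\begin{equation}\label{red}
r'=r/d,\qquad p'=p^d,\qquad q'=q^d,\qquad \tau'=\tau^{d^2},\qquad t'=t^d,
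\end{equation}
and mark by a prime all objects built from them. The homomorphism
$\pi:X\to X'$, $\pi(z,m)=(z^d,m\bmod r')$, has fibres of size $d^2$ and sends
$\bp,\bq,t$ to $\bp',\bq',t'$. For $x'=(z',m')$ with $0\leq m'<r'$ one has
\begin{equation}\label{dist}
\prod_{\pi(x)=x'}(1-[x])=1-[x'],\qquad
\prod_{\pi(x)=x'}\tau^{m(r-m)}=c_0\,(\tau')^{m'(r'-m')},
\end{equation}
where $c_0$ does not depend on $x'$. The first relation is
$\prod_{\zeta^d=1}(1-\zeta z)=1-z^d$. The second follows by summing $d\,m(r-m)$
over $m=m'+jr'$, $0\leq j<d$. In particular, $\prod_{\pi(x)=x'}G(x)=G'(x')$.

\section{A rank reducing transformation}

For $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$ in $X^N$ we write
$x_i=(z_i,m_i)$, $y_i=(w_i,l_i)$ and $|m|=\sum_im_i$. Put
$$
K(x,y)=\prod_{i,j=1}^NR(x_i/y_j),\qquad
\Delta(x)=\prod_{i\neq j}\frac1{R(x_i/x_j)},\qquad
\kappa_N=\frac{(\kappa\,G(t))^N}{N!}.
$$
Let $\T$ be the unit circle and $\T_0=\{z\in\T^N:z_1\cdots z_N=1\}$. All tori carry
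the Haar measure of total mass one. Take $L\geq1$ and elements
$\beta_s=(b_s,n_s)\in X$, $s=1,\dots,L$. For $\omega^r=1$ we define the twisted
sum-integral
\begin{equation}\label{W}
W_N(\omega;\beta)=\kappa_N^L\sum_{\epsilon\in\Z_r}\omega^\epsilon
\sum_{\substack{m^{(1)},\dots,m^{(L)}\in\Z_r^N\\ |m^{(1)}|=\dots=|m^{(L)}|=\epsilon}}
\int_{\T_0^L}\prod_{s=1}^LK(\beta_sx^{(s)},x^{(s+1)})\,\Delta(x^{(s)})\,dz^{(s)},
\end{equation}
where $x^{(L+1)}=x^{(1)}$ and $\beta_s$ multiplies every component of $x^{(s)}$.

\begin{theorem}\label{thm:main}
Let $|p|,|q|,|t|<1$ and $|pq/t|<|b_s|<1$. Let $\omega$ be a root of unity of exact
order $d$, where $d$ divides $r$. If $d$ does not divide $N$, then
$W_N(\omega;\beta)=0$. If $N=dN'$, then
\begin{equation}\label{main}
W_N(\omega;\beta)=(-1)^{(N-N')(n_1+\dots+n_L)}\;W'_{N'}(1;\beta'),
\end{equation}
where $W'$ has the reduced parameters \eqref{red} and $\beta'_s=(b_s^d,n_s\bmod r')$.
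\end{theorem}

For $d=N$ no integration is left on the right-hand side. Take, for instance,
$r=d=N$, $L=1$ and $n_1=0$, and denote $t,b_1,pq/(tb_1)$ by $t_1,t_2,t_3$. Then for
$|t_a|<1$ and $t_1t_2t_3=pq$ we obtain the evaluation
$$
\frac{\kappa^{N-1}}{N!}\sum_{m\in\Z_N^N}e^{2\pi\ii|m|/N}\int_{\T_0}
\frac{\prod_{a=1}^3\prod_{i,j=1}^NG(t_ax_i/x_j)}{\prod_{i\neq j}G(x_i/x_j)}\,dz
=\prod_{a=1}^3\Gamma(t_a^N;p^N,q^N).
$$
For $N>1$ this formula has no counterpart with $r=1$, since the twist requires
$N$ to divide $r$. We note also that for $L=1$, $n_1=0$ the leading term of
\eqref{main} is the cyclic sieving identity for multisets \cite{RSW}.

Theorem \ref{thm:main} is proved in Sect.~\ref{sec:proof}, after the preparations
of the next three sections. Both sides of \eqref{main} are holomorphic in the
parameters. Until the end of the proof we may therefore assume that \emph{$q$ and
$\tau$ are algebraically independent over $\Q$}. We extend the $q$-adic valuation
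of $\Q(\tau)(q)$ to a valuation $\val:\C^*\to\Q$, and put $\val0=\infty$. Thus
$\val q=1$, and $\val$ is trivial on $\Q(\tau)$.

\section{The rarefied Ruijsenaars operators}

Let $T_i$ be the shift $x_i\to\bq x_i$. For $0\leq j\leq N$ put
\begin{equation}\label{D}
D_j=(-1)^jt^{j(j-1)/2}\tau^{-jN(r-1)}\sum_{|I|=j}\ \prod_{i\in I,\,k\notin I}A(x_i/x_k)
\prod_{i\in I}T_i,
\end{equation}
where $I$ runs over subsets of $\{1,\dots,N\}$. Let $D_j^*$ be the conjugate of
$D_j$ by the inversion of all variables.

\begin{lemma}\label{lem:kernel}
The operators $D_j$ commute, and $D_{j,x}K(x,y)=D^*_{j,y}K(x,y)$. If
$B=\prod_iz_i/w_i$ and $\nu$ is an integer congruent to $|m|-|l|$ modulo $r$, then
\begin{equation}\label{kerB}
\sum_{j=0}^N\tau^{2j\nu}\,\theta(t^jBp^\nu;p^r)\,D_{j,x}K(x,y)=0.
\end{equation}
\end{lemma}

\begin{proof}
Choose integer representatives of $m_i,l_i$ and absorb them by setting
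$\xi_i=z_ip^{m_i}$, $\eta_i=w_ip^{l_i}$. In this proof $\theta(u)=\theta(u;p^r)$.
In the coordinates $(\xi,m)$ the operator $T_i$ multiplies $\xi_i$ by $pq$ and
increases $m_i$ by one. The powers of $\tau$ coming from $A$ in \eqref{D} combine
into $\tau^{2N\sum_{i\in I}m_i-2j|m|}$. Conjugation by $\tau^{N\sum_im_i^2-|m|^2}$
turns this factor into a constant depending only on $j$. What remains is the
Ruijsenaars operator
$$
\sum_{|I|=j}\ \prod_{i\in I,\,k\notin I}\frac{\theta(t\xi_i/\xi_k)}{\theta(\xi_i/\xi_k)}
\prod_{i\in I}T_i .
$$
These operators commute \cite{Ru}, that is, the coefficient of each monomial in the
$T_i$ vanishes in their commutators. Hence the $D_j$ commute.

By \eqref{theta} it suffices to prove \eqref{kerB} for $\nu=|m|-|l|$. Then
$Bp^\nu=\Xi:=\prod_i\xi_i/\eta_i$. Relation \eqref{Rshift} gives
$D_{j,x}K=(-1)^j\tau^{-2j\nu}S_jK$, where
$$
S_j=t^{j(j-1)/2}\sum_{|I|=j}\ \prod_{i\in I,\,k\notin I}
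\frac{\theta(t\xi_i/\xi_k)}{\theta(\xi_i/\xi_k)}
\prod_{i\in I}\prod_{k=1}^N\frac{\theta(\xi_i/\eta_k)}{\theta(t\xi_i/\eta_k)} .
$$
In the same way $D^*_{j,y}K=(-1)^j\tau^{-2j\nu}S_j^*K$, where $S_j^*$ is obtained from
$S_j$ by the change $(\xi,\eta)\to(\eta^{-1},\xi^{-1})$. Put
$F(z)=\theta(vz)/\theta(z)$. The Frobenius formula \cite{Fr,KN} reads
\begin{gather*}
\det\big(F(\xi_i/\eta_k)\big)_{i,k=1}^N=\theta(v)^{N-1}\theta(v\Xi)\,\mathcal C,\\
\mathcal C=\frac{\prod_{i<k}\xi_k\eta_k^{-1}\theta(\xi_i/\xi_k)\theta(\eta_k/\eta_i)}
{\prod_{i,k}\theta(\xi_i/\eta_k)} .
\end{gather*}
Using linearity of the determinant in the rows, we get
$$
\det\big(F(\xi_i/\eta_k)-uF(t\xi_i/\eta_k)\big)
=\theta(v)^{N-1}\,\mathcal C\sum_{j=0}^N(-u)^j\theta(vt^j\Xi)S_j .
$$
Linearity in the columns gives the same formula with $S_j^*$, so $S_j=S_j^*$. For
$u=1$ every matrix entry vanishes at $v=1$, and the determinant is $O((v-1)^N)$.
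Since $\theta(v)$ has a simple zero at $v=1$, it follows that
$\sum_j(-1)^j\theta(t^j\Xi)S_j=0$. This is \eqref{kerB}.
\end{proof}

From now on we expand in powers of $p$, and a bar denotes the constant term. Let
$V_a$ be the space of symmetric functions of $x_1,\dots,x_N$ which, for every $m$,
are homogeneous Laurent polynomials in $z$ of degree $a$. The Taylor coefficients
of $A(x)$ are Laurent polynomials, apart from a simple pole at $x=1$. The resulting
poles of $D_jf$ at $x_i=x_k$ cancel by symmetry, so $D_j$ acts on $V_a[[p]]$. On
this space
\begin{equation}\label{DN}
D_N=(-1)^N\tau^{N(N-r)}q^aS,
\end{equation}
where $S$ increases all $m_i$ by one.

For $\lambda=(\lambda_1\geq\dots\geq\lambda_N)\in\Z^N$ and $k\in\Z$ put
$$
M_k=\#\{i:\lambda_i=-k\},\qquad v_\lambda(k)=\sum_{i=1}^N\max(0,-\lambda_i-k).
$$
Let $V_{\leq\lambda}\subset V_{|\lambda|}$ consist of the functions in which every
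exponent of $z$, after reordering, is at most $\lambda$ in the dominance order.
Taking the coefficient of $z^\lambda$ maps $V_{\leq\lambda}$ onto the space
$U_\lambda$ of functions on $\Z_r^N$ invariant under the stabilizer of $\lambda$ in
the symmetric group. We have
\begin{equation}\label{dim}
\dim U_\lambda=\prod_k\binom{r+M_k-1}{M_k}.
\end{equation}
The symmetrizations of the characters $\prod_i\zeta_i^{m_i}$, $\zeta_i^r=1$, form a
basis of $U_\lambda$ indexed by the multisets $\{(\lambda_i,\zeta_i)\}$. We call it the
\emph{Fourier basis}.

\begin{lemma}\label{lem:eigen}
For every $\lambda$ there is a finite set $\Psi_\lambda\subset V_{|\lambda|}[[p]]$ of
joint eigenfunctions, $D_j\psi=E_j\psi$, with the following properties.

\textup{(a)} The functions $\bar\psi$, $\psi\in\Psi_\lambda$, lie in
$V_{\leq\lambda}$, and their coefficients of $z^\lambda$ form a basis of $U_\lambda$.

\textup{(b)} The union of $\Psi_\lambda$ over $|\lambda|=a$ is a basis of $V_a[[p]]$
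modulo any power of $p$, and the vectors $\bar E=(\bar E_0,\dots,\bar E_N)$ are
pairwise distinct. Every joint eigenfunction is a multiple of a basis element, and
every $\C[[p]]$-linear operator commuting with all $D_j$ is diagonal.

\textup{(c)} For $\psi\in\Psi_\lambda$ one has $\val\bar E_j+jk\geq-v_\lambda(k)$ for
all $j$ and $k$.
\end{lemma}

\begin{proof}
At $p=0$ we have $A=(1-tz)/(1-z)$ for $m=0$ and $A=\tau^{2m}$ for $0<m<r$.
Expanding in the region $|z_1|\gg\dots\gg|z_N|$, we see that $\bar D_j$ preserves
$V_{\leq\lambda}$ and induces an operator $D_j^\lambda$ on $U_\lambda$. In the basis of
indicator functions of orbits, its entries are $\Z[\tau^{\pm1}]$-linear combinations
of the powers $q^{\sum_{i\in I}\lambda_i}$, $|I|=j$. So the entries of
$q^{jk}D_j^\lambda$, and hence its eigenvalues, have valuation at least
$-v_\lambda(k)$.

Choose $h_1,\dots,h_N\in\C$ algebraically independent over $\Q(q,\tau)$, and put
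$H=\sum_jh_jD_j$, $H^\lambda=\sum_jh_jD_j^\lambda$. For a finite set of $\lambda$,
consider the discriminant of the product of the characteristic polynomials of
$H^\lambda$. It is a Laurent polynomial in $h_j,q,\tau$ with rational coefficients.
At $\tau=1$ we have $\sum_ju^jD_j=\prod_i(1-uT_i)$. This operator is diagonal in the
Fourier bases, with the pairwise distinct eigenvalues
$\prod_i(1-uq^{\lambda_i}\zeta_i)$. Thus the discriminant is not identically zero,
and by algebraic independence it does not vanish for our parameters.

It follows that $\bar H$ is diagonalizable with simple spectrum, and that its
eigenvectors satisfy (a). For each eigenvalue $e$, the space $V_a$ is the direct sum
of the kernel and the image of $\bar H-e$. So each eigenvector extends, order by
order, to an eigenvector $\psi$ of $H$. The differences of the eigenvalues of $H$
are units in $\C[[p]]$. Hence every operator commuting with $H$, in particular each
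$D_j$, is diagonal in the basis $\{\psi\}$, and (b) follows. Finally, $\bar E_j$ is
an eigenvalue of $D_j^\lambda$, which gives (c).
\end{proof}

\section{$Q$-operators and the Baxter equation}

For $k\in\Z$, $\mu\in\Z_r$ and $|z_i|<1$ define, term by term in $p$,
$$
(\bQ_{k,\mu}f)(x)=\kappa_N\sum_{\substack{l\in\Z_r^N\\|m|-|l|=\mu}}\int_{\T^N}
K(x,y)\Big(\frac{w_1\cdots w_N}{z_1\cdots z_N}\Big)^{k}f(y)\Delta(y)\,dw .
$$
For $f\in V_a$ only the component $K_{a+Nk}$ of $K$ of degree $a+Nk$ in $z$
contributes. Since $K$ is a power series in $z_i/w_j$ and $pw_j/z_i$, this component
is a Laurent polynomial modulo any power of $p$. So $\bQ_{k,\mu}$ acts on
$V_a[[p]]$ and has finite rank modulo any power of $p$.

\begin{lemma}\label{lem:Q}
The operators $\bQ_{k,\mu}$ commute with all $D_j$.
\end{lemma}

\begin{proof}
Put $(g,f)=\sum_l\int_{\T^N}gf\Delta\,dw$. By \eqref{Rshift}, multiplication of
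$\Delta(y)$ by $\prod_{i\in I,\,k\notin I}A(y_i/y_k)$ replaces each factor
$1/R(y_i/y_k)$ with $i\in I$, $k\notin I$ by $\tau^{r-1}/R(\bq y_i/y_k)$. Expand the
circles $|w_i|=1$, $i\in I$, simultaneously to the radius $|q|^{-1}$. All arguments
of $1/R$ keep modulus at most one, so no pole is crossed. The substitution
$y_i\to y_i/\bq$, $i\in I$, now gives $(g,D_jf)=(D_j^*g,f)$.

Together with the kernel identity of Lemma \ref{lem:kernel}, this shows that
$\bQ=\sum_\mu\bQ_{0,\mu}$ commutes with $D_j$. Let $\chi$ be the multiplication by
$\prod_iz_i^k\zeta^{m_i}$, where $\zeta^r=1$. Then
$\chi^{-1}D_j\chi=(q^k\zeta)^jD_j$ and
$\chi^{-1}\bQ\chi=\sum_\mu\zeta^{-\mu}\bQ_{k,\mu}$. The claim follows by Fourier
inversion in $\zeta$.
\end{proof}

By Lemma \ref{lem:eigen}(b), each $\psi\in\Psi_\lambda$ satisfies
$\bQ_{k,\mu}\psi=Q_k(\mu)\psi$ with $Q_k(\mu)\in\C[[p]]$. We now list the
properties of these eigenvalues. For $E=(E_0,\dots,E_N)$, a function $f$ on $\Z_r$
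and integers $k,\nu$, put
$$
L_{k,\nu}(E)f=\sum_{j=0}^NE_j\,q^{jk}\tau^{2j\nu}f(\nu+j).
$$
This expression is not periodic in $\nu$. Let $\mathcal O=\C[[\varpi]]$, where $p$ is
a positive integer power of $\varpi$. By an \emph{admissible solution of type
$\lambda$} we mean elements $E_0=1,E_1,\dots,E_N\in\mathcal O$ and functions
$Q_k:\Z_r\to\mathcal O$, $k\in\Z$, which satisfy the \emph{Baxter equation}
\begin{equation}\label{Baxter}
\sum_{n\in\Z}(-1)^np^{\,rn(n-1)/2+n\nu}\,L_{k-n,\,\nu+rn}(E)\,Q_{k-n}=0,
\qquad k,\nu\in\Z,
\end{equation}
and the following three conditions:
\begin{enumerate}
\item[(B1)] $Q_k$ is divisible by $p^{v_\lambda(k)}$;
\item[(B2)] $Q_k(\mu)\to\delta_{\mu,0}$ as $k\to+\infty$, coefficient by coefficient;
\item[(B3)] $\val\bar E_j+jk\geq-v_\lambda(k)$ for all $j$ and $k$.
\end{enumerate}

\begin{lemma}\label{lem:adm}
The eigenvalues of any $\psi\in\Psi_\lambda$ form an admissible solution of type
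$\lambda$.
\end{lemma}

\begin{proof}
Each term of $D_{j,x}$ multiplies $B=\prod_iz_i/w_i$ by $q^j$ and increases $|m|$ by
$j$. Therefore, replacing $K$ by $D_{j,x}K$ in the definition of $\bQ_{k,\nu}$ gives
the operator $q^{jk}D_j\bQ_{k,\nu+j}$. Expand the theta function in \eqref{kerB} by
\eqref{theta}, multiply by $B^{-k}\psi(y)\Delta(y)$, integrate over $w$ and sum over
$l$ with $|m|-|l|\equiv\nu$. The result is \eqref{Baxter}.

The coefficient of $\prod_iz_i^{\lambda_i+k}$ in $K$ is divisible by
$p^{v_\lambda(k)}$, because $K$ is a power series in $z_i/w_j$ and $pw_j/z_i$. The
same is then true for the coefficient of $z^\lambda$ in $\bQ_{k,\mu}\psi$. The
coefficient of $z^\lambda$ in $\bar\psi$ is nonzero, so (B1) holds.

To prove (B2), take $\max(|q|,|t|)<\rho_0<\rho<1$ and distinct $z_i$ of modulus
$\rho$ such that $\bar\psi(x)\neq0$. In a fixed order in $p$, shrink the circles of
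integration one after another to the radius $\rho_0$. By the properties of $R$ listed
in Sect.~2, the only poles met are $y_j=x_i$. Two variables cannot be placed at the
same $x_i$, since $\Delta$ vanishes there. The terms in which some integration
remains are $O((\rho_0/\rho)^k)$. In the other terms $y$ is a permutation of $x$,
which requires $\mu=0$. By the last relation in \eqref{G}, each of these $N!$ terms
equals $\psi(x)/N!$. This proves (B2). Condition (B3) is Lemma \ref{lem:eigen}(c).
\end{proof}

\section{Solutions of the Baxter equation}

We now prove the converse of Lemma \ref{lem:adm}. For $E\in\C^{N+1}\setminus\{0\}$,
let $\cN_k(E)$ be the number of nonzero roots of $\sum_jE_ju^j$ having valuation
$k$, counted with multiplicity. By the Newton polygon rule, it is the difference
between the largest and the smallest $j$ minimizing $\val E_j+jk$. Clearly
$\sum_k\cN_k(E)\leq N$.

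\begin{lemma}\label{lem:roots}
Let $M\geq0$ and let $f:\Z_r\to\C$ be nonzero. If $L_{k,\nu}(E)f=0$ for $r+M-1$
consecutive integers $\nu$, then $\cN_k(E)\geq M$.
\end{lemma}

\begin{proof}
Put $n=\cN_k(E)$ and suppose that $n<M$. Rescale the vectors $(E_jq^{jk})_j$ and $f$
so that the least valuation of their entries is zero, and pass to the residue field.
This field contains $\Q(\tau)$, so $t$ is not a root of unity in it. We obtain a
nonzero $r$-periodic sequence $f$ such that
$$
\sum_{j=j_0}^{j_0+n}e_j\tau^{2j\nu}f(\nu+j)=0,\qquad e_{j_0}e_{j_0+n}\neq0,
$$
for $r+n$ consecutive $\nu$. For $F(\nu)=\tau^{\nu^2}f(\nu)$ this is a recurrence with
constant coefficients, $\sum_je_j\tau^{-j^2}F(\nu+j)=0$. So on $r+2n$ consecutive
integers $F$ coincides with a solution $\tilde F$ of this recurrence defined on all
of $\Z$. We have $\tilde F\neq0$, because the interval contains a full period of $f$.

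Periodicity of $f$ means that $F(\nu+r)=\tau^{r^2}t^\nu F(\nu)$. The sequence
$\tilde F(\nu+r)-\tau^{r^2}t^\nu\tilde F(\nu)$ therefore vanishes at $2n$ consecutive
points. It satisfies a recurrence of order $2n$ with nonzero extreme coefficients,
so it vanishes identically. Thus $\tilde F(\nu)$ and $t^\nu\tilde F(\nu)$ have the
same minimal polynomial. Its roots form a nonempty finite set of nonzero elements
which is stable under multiplication by $t$. This is impossible.
\end{proof}

\begin{theorem}\label{thm:Baxter}
Every admissible solution of type $\lambda$ consists of the eigenvalues of exactly
one $\psi\in\Psi_\lambda$. It satisfies $\cN_k(\bar E)=M_k$ for all $k\in\Z$.
\end{theorem}

\begin{proof}
\emph{Step 1: the leading order.} Write $v=v_\lambda$ and $Q_k=p^{v(k)}f_k$. Put
$s_k=v(k)-v(k+1)$, so that $s_{k-1}-s_k=M_k$. After division by $p^{v(k)}$, the
$n$-th term of \eqref{Baxter} contains $p$ to the power
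$$
rn(n-1)/2+n\nu+v(k-n)-v(k).
$$
This exponent is strictly convex in $n$. At $n=-1,0,1$ it equals $r-\nu-s_k$, $0$,
$\nu+s_{k-1}$, respectively. For $-s_{k-1}\leq\nu<r-s_k$ all the exponents are thus
nonnegative, and the constant terms of the equations are
\begin{align}
L_{k,\nu}(\bar E)\bar f_k&=0, && -s_{k-1}<\nu<r-s_k,\label{inner}\\
L_{k,\nu}(\bar E)\bar f_k&=L_{k-1,\nu+r}(\bar E)\bar f_{k-1}, && \nu=-s_{k-1}.\label{link}
\end{align}
For each $k$ there are $r+M_k-1$ equations in \eqref{inner}.

\emph{Step 2: all $\bar f_k$ are nonzero.} For large $k$ this follows from (B2).
Suppose that $\bar f_{k-1}=0$, with $k$ as large as possible. Lemma \ref{lem:roots}
gives $\cN_i(\bar E)\geq M_i$ for $i>k$. It also gives $\cN_k(\bar E)\geq M_k+1$,
since \eqref{link} now supplies one more consecutive equation. Write
$\sum_j\bar E_ju^j=\prod_a(1-u/u_a)$. By Gauss's lemma,
\begin{align*}
-\min_j\big(\val\bar E_j+j(k-1)\big)&=\sum_a\max(0,\val u_a-k+1)\\
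&>\sum_{i\geq k}(i-k+1)M_i=v(k-1),
\end{align*}
which contradicts (B3).

Hence $\cN_k(\bar E)\geq M_k$ for all $k$. As $\sum_kM_k=N$, these are equalities.
By Lemma \ref{lem:roots}, no nonzero solution of \eqref{inner} is then annihilated
by $L_{k,-s_{k-1}}(\bar E)$. This has two consequences: for each $k$ the solutions of
\eqref{inner} are the multiples of $\bar f_k$, and both sides of \eqref{link} are
nonzero.

\emph{Step 3: counting.} Regard the equations \eqref{inner} with $M_k>0$ as bilinear
equations for unknown $\bar E$ and $\bar f_k$. They define a subscheme
$$
\mathcal S_\lambda\subset\mathbb P^N\times\prod_{k:\,M_k>0}\mathbb P^{r-1},
$$
and their number equals the dimension of the ambient space. At any point of
$\mathcal S_\lambda$, Lemma \ref{lem:roots} gives $\cN_k(\bar E)=M_k$. So
$\sum_j\bar E_ju^j$ has $N$ nonzero roots, and $\bar E_0\neq0$. The projection of
$\mathcal S_\lambda$ to $\mathbb P^N$ is therefore a closed set disjoint from a
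hyperplane, so it is finite. As in Step 2, $\bar E$ determines the lines
$\C\bar f_k$. Hence $\mathcal S_\lambda$ is finite.

By B\'ezout's theorem for products of projective spaces \cite[Ch.~8]{Fu}, the length
of $\mathcal S_\lambda$ is the coefficient of $h^N\prod_kh_k^{r-1}$ in
$\prod_k(h+h_k)^{r+M_k-1}$, where both products are over $M_k>0$. By \eqref{dim} this
coefficient is $\dim U_\lambda=|\Psi_\lambda|$. On the other hand, by Lemma
\ref{lem:adm} and Step 2 the elements of $\Psi_\lambda$ give points of
$\mathcal S_\lambda$, and these are distinct by Lemma \ref{lem:eigen}(b). So they
exhaust $\mathcal S_\lambda$, and the tangent space at each of them is zero.

\emph{Step 4: uniqueness.} Let $(E,Q)$ be any admissible solution of type $\lambda$.
By Steps 2 and 3, exactly one $\psi\in\Psi_\lambda$ has the same $\bar E$. Suppose
that the two collections $(E,f_k)$ differ. Let $\varpi^i$ be the lowest order in
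which this happens, and let $(\delta E,\delta f_k)$ be the coefficient of
$\varpi^i$ in their difference. If $i=0$, then $\delta E=0$ by the choice of $\psi$.
If $i>0$, then $(\delta E,\delta f_k)$ satisfies the linearization of \eqref{inner}
and \eqref{link}. It thus gives a tangent vector to $\mathcal S_\lambda$ with
$\delta E_0=0$, and again $\delta E=0$.

In both cases the $\delta f_k$ satisfy \eqref{inner} and \eqref{link} in place of
$\bar f_k$. By Step 2, $\delta f_k=c_k\bar f_k$ and $c_k=c_{k-1}$ for all $k$. By
(B2), $\delta f_k\to0$ and $\bar f_k(0)\to1$ as $k\to+\infty$. So all $c_k$ vanish,
a contradiction.
\end{proof}

\section{Proof of the transformation formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first write \eqref{W} as a trace. Restriction to $z\in\T_0$ identifies
$V_0\oplus\dots\oplus V_{N-1}$ with the space of symmetric functions on
$\T_0\times\Z_r^N$ that are Laurent polynomials in $z$. For $\beta=(b,n)$ consider the
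operator
$$
(\mathcal Q(\beta)f)(x)=\kappa_N\sum_{|l|=|m|}\int_{\T_0}K(\beta x,y)f(y)\Delta(y)\,dw,
\qquad z\in\T_0 .
$$
Since $\int_{\T_0}g\,dw=\sum_k\int_{\T^N}g\,(w_1\cdots w_N)^k\,dw$, on $V_a$ we have
$$
\mathcal Q(\beta)=\sum_{k\in\Z}b^{\,a+Nk}\,S^{n}\,\bQ_{k,Nn}.
$$
Let $C$ be the multiplication by $\omega^{|m|}$. Then \eqref{W} is the trace of
$C\mathcal Q(\beta_1)\cdots\mathcal Q(\beta_L)$. This statement is understood for each
Laurent coefficient in $b_1,\dots,b_L$ and modulo each power of $p$, where the
operators have finite rank. It is enough to compare these coefficients on the two
sides of \eqref{main}.

We have $D_jC=\omega^jCD_j$ and $\bQ_{k,\mu}C=\omega^{-\mu}C\bQ_{k,\mu}$. By Lemma
\ref{lem:eigen}, $C$ permutes the elements of $\Psi_\lambda$ up to factors. Call
$\psi$ \emph{fixed} if $C\psi=\varepsilon_\psi\psi$; then $\varepsilon_\psi^d=1$. By
\eqref{DN}, each $\psi$ is an eigenfunction of $S$, with an eigenvalue $\sigma_\psi$.
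Only the fixed $\psi$ contribute to the trace, so
\begin{equation}\label{trace}
W_N(\omega;\beta)=\sum_{0\leq|\lambda|<N}\ \sum_{\substack{\psi\in\Psi_\lambda\\ \text{fixed}}}
\varepsilon_\psi\prod_{s=1}^L\Big(\sigma_\psi^{n_s}\sum_{k\in\Z}
b_s^{|\lambda|+Nk}Q_k(Nn_s)\Big).
\end{equation}

Let $\psi\in\Psi_\lambda$ be fixed. The commutation relations give $E_j=0$ unless
$d\mid j$, and $Q_k(\mu)=0$ unless $d\mid\mu$. So $\sum_j\bar E_ju^j$ is a polynomial in
$u^d$, and all $M_k=\cN_k(\bar E)$ are divisible by $d$. In particular $d\mid N$,
which proves the first claim of the theorem. Moreover, $\lambda$ is obtained from
some $\lambda'\in\Z^{N'}$ by repeating each entry $d$ times. Put
$$
E'_j=E_{dj}\quad(0\leq j\leq N'),\qquad Q'_k(\mu)=Q_k(d\mu)\quad(\mu\in\Z_{r'}).
$$
With the reduced parameters \eqref{red} we have
$$
L_{k,d\nu}(E)Q_k=L'_{k,\nu}(E')Q'_k,\qquad
p^{\,rn(n-1)/2+nd\nu}=(p')^{\,r'n(n-1)/2+n\nu},
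$$
and $v_\lambda=d\,v_{\lambda'}$. Hence $(E',Q')$ is an admissible solution of type
$\lambda'$ for the reduced parameters, with $\varpi=p$ and the valuation
$d^{-1}\val$. The numbers $q',\tau'$ are again algebraically independent. By Theorem
\ref{thm:Baxter}, this solution belongs to a unique $\psi'\in\Psi'_{\lambda'}$. The
map $\psi\mapsto\psi'$ is injective by Lemma \ref{lem:eigen}(b). So $\Psi_\lambda$ has
at most $\dim U'_{\lambda'}$ fixed elements.

Now start from any $\lambda'$, form $\lambda$ as above, and compute the trace of $C$
on $U_\lambda$ in two ways. In the basis of Lemma \ref{lem:eigen}(a) it equals
$\sum\varepsilon_\psi$, taken over the fixed $\psi\in\Psi_\lambda$. The Fourier basis
is permuted by $C$ according to $\zeta_i\to\omega\zeta_i$. So the trace also equals
the number of multisets $\{(\lambda_i,\zeta_i)\}$ invariant under this map. Such
multisets are unions of orbits of size $d$, and their number is
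$\dim U'_{\lambda'}$. Thus a sum of at most $\dim U'_{\lambda'}$ roots of unity equals
$\dim U'_{\lambda'}$. It follows that $\psi\mapsto\psi'$ is a bijection onto
$\Psi'_{\lambda'}$ and that all $\varepsilon_\psi=1$.

Finally, $|\lambda|=d|\lambda'|$, so $b_s^{|\lambda|+Nk}=(b_s^d)^{|\lambda'|+N'k}$, and
$Q_k(Nn_s)=Q'_k(N'n_s)$. Comparing $E_N=E'_{N'}$ with \eqref{DN}, we find
$\sigma_\psi=(-1)^{N-N'}\sigma_{\psi'}$. So \eqref{trace} coincides, up to the sign in
\eqref{main}, with the same expansion for $W'_{N'}(1;\beta')$.
\end{proof}

Formula \eqref{trace} also shows that $W_N(\omega;\beta)$ is symmetric in
$\beta_1,\dots,\beta_L$.

\section{S-duality of the lens space index}

We recall the definition of the index \cite[Sect.~2]{RW}, directly for the circular
$\mathcal N=2$ quiver with $L$ nodes. As in \cite{RW}, there are no discrete flavour
holonomies, so $n_s=0$. In this section $k$ is a divisor of $N$, and the gauge group
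is $SU(N)^L/\Z_k$, with $\Z_k$ embedded diagonally in the centre. A flat connection
on $S^1\times S^3/\Z_r$ is given by its holonomies along the two cycles. Their lifts
$g,u\in SU(N)^L$ satisfy
\begin{equation}\label{flat}
u_s^r=e^{2\pi\ii\gamma/k},\qquad g_su_sg_s^{-1}=\mu u_s,\qquad \mu=e^{2\pi\ii\alpha/k},
\end{equation}
with integers $\alpha,\gamma$ independent of $s$. These relations force $\mu^r=1$.

The maps $Y\mapsto g_sYg_{j}^{-1}$ and $Y\mapsto u_sYu_{j}^{-1}$ on $N\times N$
matrices commute. Their joint eigenvalues $(z,e^{2\pi\ii m/r})$ define a multiset
$X_{s,j}$ of $N^2$ points $x=(z,m)\in X$. The flat connection contributes
$$
F(g,u)=\mathcal V(1)^{-L}\prod_{s=1}^L\ \prod_{x\in X_{s,s}}\mathcal V(x)
\prod_{x\in X_{s,s+1}}R(b_sx),
$$
where
$$
\mathcal V(x)=\tau^{-m(r-m)}G(tx)\prod_{i\geq1}(1-[x\bp^i])(1-[x\bq^i]),\qquad 0\leq m<r.
$$
Here $\mathcal V$ comes from the $\mathcal N=2$ vector multiplets, $R$ from the
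hypermultiplets, and $\mathcal V(1)=\kappa G(t)$. The powers of $\tau$ are the zero
point contributions. The other zero point factors of \cite{RW} cancel between $x$
and $x^{-1}$, and we set them equal to $1$ also when $x=x^{-1}$. For $L=1$, division
by the constant $R(b_1)$ removes a free hypermultiplet and gives the $\mathcal N=4$
theory, with the chiral fugacities $t$, $b_1$, $pq/(tb_1)$.

For given $u$ and $\mu$, the solutions $g$ of \eqref{flat}, if there are any, form a
coset of the centralizer of $u$. Let $F_\mu(u)$ be the Haar average of $F(g,u)$ over
this coset, and put $F_\mu(u)=0$ if there are no solutions. The index of the theory
with the discrete theta angle $\ell$ is
\begin{equation}\label{index}
I_{k,\ell}=\frac1k\sum_u\ \sum_{\mu^k=\mu^r=1}\big(\mu^\gamma\varsigma(\mu)\big)^\ell F_\mu(u),
\qquad \varsigma(\mu)=(-1)^{(k-1)r\alpha^2/k},
\end{equation}
where $u$ runs over the conjugacy classes satisfying the first relation in
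\eqref{flat} for some $\gamma$. The phase $\mu^\gamma\varsigma(\mu)$ is the
exponentiated Pontryagin square of the 't~Hooft flux; for $k=2$ it is given in
\cite[(2.35)]{RW}. Reversal of the orientation replaces $\ell$ by $-\ell$, which does
not affect the result below.

The charges of line operators of this theory form the sublattice of $\Z^2$ spanned by
$(k,0)$ and $(\ell,N/k)$, and $SL(2,\Z)$ acts on such lattices \cite{AST}. By the Smith
normal form, two theories lie in the same orbit exactly when they have the same
$\gcd(k,N/k,\ell)$.

For a common divisor $d$ of $N$ and $r$ put
$$
\Phi_d=\mathcal V(1)^{-L}\,W'_{N/d}(1;b_1^d,\dots,b_L^d),
$$
where $W'$ has the parameters \eqref{red} and $\mathcal V(1)$ has the original ones.

\begin{theorem}\label{thm:S}
Let $|p|,|q|,|t|<1$ and $|pq/t|<|b_s|<1$. Put $\delta=\gcd(k,N/k,\ell)$. Then for all
$N,r,L\geq1$,
\begin{equation}\label{Sdual}
I_{k,\ell}=\frac1r\sum_{\substack{v\in\Z_\delta\times\Z_{N/\delta}\\ rv=0}}\Phi_{\ord v}.
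\end{equation}
In particular, the lens space index is constant on the orbits of S-duality, and the
Langlands dual groups $SU(N)/\Z_k$ and $SU(N)/\Z_{N/k}$ have equal $\mathcal N=4$
indices.
\end{theorem}

\begin{proof}
Consider the conjugacy classes of $h\in U(N)^L$ with $h_s^r=1$ and
$\det h_s=e^{2\pi\ii\epsilon/r}$ for all $s$. Define $F_\mu(h)$ as above, still with
$g\in SU(N)^L$, and for $\omega^r=1$ put
$$
J(\mu,\omega)=\sum_{\epsilon\in\Z_r}\omega^\epsilon\sum_hF_\mu(h).
$$
Every $u$ in \eqref{index} can be written in exactly $r$ ways as
$u=e^{2\pi\ii\gamma/(rk)}h$, with $\gamma\in\Z_{rk}$ and $\epsilon=-\gamma N/k$. Also
$F_\mu(u)=F_\mu(h)$. Fourier inversion in $\epsilon$, followed by summation over
$\gamma$, gives
\begin{equation}\label{IJ}
I_{k,\ell}=\frac1r\sum_{\substack{(\mu,\omega)\in\Lambda\\ \mu^r=\omega^r=1}}
\varsigma(\mu)^\ell J(\mu,\omega),\qquad
\Lambda=\{(\mu,\omega):\mu^k=\mu^\ell\omega^{N/k}=1\}.
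\end{equation}
The group $\Lambda\subset(\C^*)^2$ is dual to the quotient of $\Z^2$ by the charge
lattice. So $\Lambda\cong\Z_\delta\times\Z_{N/\delta}$, and it remains to show that the
summand in \eqref{IJ} equals $\Phi_{\ord(\mu,\omega)}$.

Let $\mu$ have order $d$, put $N'=N/d$, and use the notation \eqref{red}. The relation
$g_sh_sg_s^{-1}=\mu h_s$ means that, for each $0\leq m'<r'$, the matrix $g_s$ permutes
cyclically the $d$ eigenspaces of $h_s$ with the eigenvalues $e^{2\pi\ii m/r}$,
$m\equiv m'\pmod{r'}$. These spaces must have the same dimension $N_{m'}$. The class of
$h_s$ is thus described by a multiset $\{m'_1,\dots,m'_{N'}\}$ in $\Z_{r'}$, and
\begin{equation}\label{eps}
\epsilon=d\,|m'|+r(N-N')/2 .
\end{equation}
In particular, $|m'|$ modulo $r'$ is the same at all nodes. The restrictions of
$g_s^d$ to the eigenspaces with $0\leq m<r'$ form an element of
$\prod_{m'}U(N_{m'})$. By invariance under left multiplication, it is Haar distributed
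on the set of elements with determinant $(-1)^{N-N'}$. Let $z'_i$ be its eigenvalues,
and put $x'_i=(z'_i,m'_i)\in X'$. Only ratios of the $z'_i$ will occur, so we may
rescale them, by one constant for all nodes, to have the product $1$.

Under $(g_s,h_s)$ the space $\C^N$ splits into $N'$ blocks of dimension $d$, labelled
by the $x'_i$. Consider the linear maps from a block $y'=(w',l')$ to a block
$x'=(z',m')$. On them $h$ has $d$ eigenspaces of dimension $d$, one for each
$m\equiv m'-l'\pmod{r'}$. On each eigenspace $g$ acts as a weighted cyclic
permutation with the $d$-th power $z'/w'$. So the joint eigenvalues form the fibre
$\pi^{-1}(x'/y')$. By \eqref{dist}, the products of $\mathcal V$ and $R$ over such
fibres are $c_0^{-1}\mathcal V'$ and $c_0R'$, and the constants $c_0$ cancel in
$F(g,h)$. The definition of $G$ gives
$$
\prod_{i,j}\mathcal V'(x'_i/x'_j)\prod_{i\neq j}(1-[x'_i/x'_j])
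=\mathcal V'(1)^{N'}\Delta'(x'),
$$
and the second product on the left is the density in the Weyl integration formula
for $\prod_{m'}U(N_{m'})$. That formula, \eqref{eps} and Theorem \ref{thm:main} now
yield
\begin{align*}
J(\mu,\omega)&=\omega^{r(N-N')/2}\,\mathcal V(1)^{-L}\,W'_{N'}(\omega^d;b_1^d,\dots,b_L^d)\\
&=\omega^{r(N-N')/2}\,\Phi_{\ord(\mu,\omega)} .
\end{align*}
Here we used that $d\cdot\ord(\omega^d)=\ord(\mu,\omega)$ and that this number
divides $N$.

It remains to check that the signs $\omega^{r(N-N')/2}$ and $\varsigma(\mu)^\ell$ agree in
\eqref{IJ}. Write $n_{(2)}$ for the largest power of $2$ dividing $n$. The first sign
is $-1$ exactly when
\begin{equation}\label{s1}
(\ord\mu)_{(2)}=N_{(2)}>1\quad\text{and}\quad(\ord\omega)_{(2)}=r_{(2)} .
\end{equation}
The second is $-1$ exactly when
\begin{equation}\label{s2}
\ell\text{ is odd}\quad\text{and}\quad(\ord\mu)_{(2)}=k_{(2)}=r_{(2)}>1 .
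\end{equation}
Assume \eqref{s1}. Since $\mu^k=1$, the number $N/k$ is odd. Since
$\mu^r=\omega^N=1$, we have $N_{(2)}=r_{(2)}$. The relation $\mu^\ell=\omega^{-N/k}$
then forces $\ell$ to be odd, which gives \eqref{s2}. Conversely, assume \eqref{s2}.
The order of $\omega^{N/k}=\mu^{-\ell}$ is then divisible by $r_{(2)}>1$. As
$\omega^r=1$, the number $N/k$ is odd and $(\ord\omega)_{(2)}=r_{(2)}$, which gives
\eqref{s1}.
\end{proof}

For example, for $N=2$ and even $r$ the theories $SU(2)$, $SO(3)_+$ and $SO(3)_-$ all
have the index $(\Phi_1+\Phi_2)/r$. For $N=4$ and $4\mid r$, the theory
$(SU(4)/\Z_2)_0$ has the index $(\Phi_1+3\Phi_2)/r$, and the other six theories have the
index $(\Phi_1+\Phi_2+2\Phi_4)/r$.

\section{Conclusion}

We have shown that the Fourier transform in the sector variable $\epsilon$ lowers the
rank of the sum-integrals \eqref{W}, and that this accounts for S-duality of the lens
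space index in type $A$. Three extensions are not covered by our proof.

First, Theorem \ref{thm:main} allows discrete partners of the parameters $b_s$, but
not of $t$. Such a partner changes the behaviour of the operators $D_j$ as $p\to0$,
on which Lemma \ref{lem:eigen} depends. Second, we treated only the lens space
$L(r,-1)$, denoted $L(r,1)$ in \cite{RW}. For a general lens space $\bp$ and $\bq$
carry unrelated generators of $\Z_r$, and Lemma \ref{lem:roots} would need a
replacement. Third, for other gauge algebras one expects similar relations between
the sectors with different 't~Hooft fluxes. We do not know a representation of those
indices as traces of $Q$-operators.

\end{document}
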